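\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Polynomial mappings and bounded local degrees]{Kubota's finiteness property for fields of bounded local degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Let $L$ be an algebraic extension of $\QQ$ with bounded local degrees at infinitely many primes, such as the compositum $\QQ^{(d)}$ of all number fields of degree at most $d$. We show that $L$ has Narkiewicz's properties (SP) and (K). In particular, no admissible polynomial mapping, in any number of variables, maps an infinite subset of $L^n$ onto itself. Narkiewicz conjectured the one-variable case for $\QQ^{(d)}$ in 1963, and Pottmeyer proved it. Our result follows from a finiteness theorem for paths through an arbitrary algebraic correspondence which contracts heights, and it applies to fields without the Northcott property. We also determine which abelian extensions of $\QQ$ have these two properties.
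\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a subfield of $\Qbar$, and let $\Phi:L^n\to L^n$ be a polynomial mapping. Following Narkiewicz~\cite{nark}, we call $\Phi$ \emph{admissible} if its components have degree at least two and their leading forms have no nontrivial common zero over $\Qbar$. The components need not have the same degree. The field $L$ has \emph{property} (SP) if, for every $n$ and every admissible $\Phi$, each set $X\subseteq L^n$ with $\Phi(X)=X$ is finite. The case $n=1$ is \emph{property} (P), and its analogue for rational functions is \emph{property} (R).

A theorem of Kubota~\cite{kubota} over $\QQ$ led Narkiewicz to a stronger condition. Let $\Psi:L^n\to L^n$ be a second polynomial mapping, such that every component of $\Psi$ has smaller degree than every component of $\Phi$. Then $L$ has \emph{property} (K) if, for all such $n$, $\Phi$ and $\Psi$,
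\begin{equation}\label{eq:K}
X\subseteq L^n,\quad \Psi(X)\subseteq\Phi(X),\quad \Psi|_X\text{ injective}\quad\Longrightarrow\quad X\text{ is finite}.
\end{equation}
Writing (N) for the Northcott property, that subsets of bounded height are finite, one has
\[\text{(N)}\Longrightarrow\text{(K)}\Longrightarrow\text{(SP)}\Longrightarrow\text{(P)};\]
see Halter-Koch and Narkiewicz~\cite{hkn}, and the account of Checcoli and Widmer~\cite[\S 6]{cw}. Narkiewicz asked for a description of the fields with (P) or (SP). He conjectured in 1963~\cite{nark63} that (P) holds for the compositum $\QQ^{(d)}$ of all number fields of degree at most $d$.

Bombieri and Zannier~\cite{bz} proved (N) for $\QQ^{(2)}$, and asked whether it holds for every $\QQ^{(d)}$. Pottmeyer~\cite{pott} bypassed this question, and proved (P) and (R) for $\QQ^{(d)}$ by studying the canonical height of a rational function on totally $p$-adic numbers. That leaves the two properties in several variables, which we establish here.

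Say that $L$ has \emph{bounded local degrees at $p$} if the degrees $[F_v:\QQ_p]$ are bounded as $F$ ranges over the number fields in $L$ and $v$ over their places above $p$. The field $\QQ^{(d)}$ satisfies this at every prime~\cite[Proposition 1]{bz}.

\begin{theorem}\label{th:main}
Let $L\subseteq\Qbar$ be a field with bounded local degrees at infinitely many primes, the bound being allowed to depend on the prime. Then $L$ has properties \textup{(K)} and \textup{(SP)}. In particular, so does $\QQ^{(d)}$ for every $d$.
\end{theorem}

We do not answer the question of Bombieri and Zannier. An affirmative answer is announced in a preprint of Castillo~\cite{castillo}, which we have not verified and do not use. In any case Theorem~\ref{th:main} cannot be deduced from (N), since Fehm~\cite{fehm} has constructed a field which satisfies its hypothesis and lacks (N). It follows that (K) is strictly weaker than (N).

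Polynomials play a small part in the proof. By a \emph{correspondence} we mean any constructible subset $W\subseteq\PP^n(\Qbar)\times\PP^n(\Qbar)$. A \emph{path} of length $m$ is a sequence $x_0,\dots,x_m$ with $(x_i,x_{i+1})\in W$ for all $i$, and $x_m$ is its \emph{endpoint}. We call $W$ \emph{contracting} if there are constants $0<\rho<1$ and $c\geq 0$ such that the absolute logarithmic Weil height satisfies
\begin{equation}\label{eq:contract}
h(y)\leq \rho h(x)+c\qquad\text{for all }(x,y)\in W.
\end{equation}
The relation $\Psi(x)=\Phi(y)$ is an example. We can also weaken the local hypothesis. Call $L$ \emph{thick at $p$} if there are a finite extension $E/\QQ_p$ and a $\delta>0$ such that, for every number field $F\subseteq L$, at least $\delta[F:\QQ]$ of the embeddings $F\to\Qbar_p$ have image in $E$. Since $\QQ_p$ has finitely many extensions of each degree, bounded local degrees imply thickness with $\delta=1$.

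\begin{theorem}\label{th:second}
Let $W$ be a contracting correspondence, and let $L\subseteq\Qbar$ be thick at infinitely many primes.
\begin{enumerate}
\item For every $B$ there is an $m$ such that the paths $x_0,\dots,x_m$ in $\PP^n(L)$ with $h(x_0)\leq B$ have only finitely many endpoints.
\item If $X\subseteq\PP^n(L)$ admits an injection $\sigma:X\to X$ whose graph lies in $W$, then $X$ is finite.
\end{enumerate}
\end{theorem}

This has a consequence for the action of Galois on an arbitrary infinite path.

\begin{corollary}\label{cor:galois}
Let $x_0,x_1,\dots$ be a path through a contracting correspondence, with infinitely many distinct vertices. For all but finitely many primes $p$, and every finite extension $E/\QQ_p$, the proportion of embeddings $\QQ(x_0,\dots,x_m)\to\Qbar_p$ with image in $E$ tends to zero as $m\to\infty$.
\end{corollary}

For abelian fields, a separate and much easier argument gives a complete description. Here (P) is strictly weaker than (SP), by an example of Dvornicich and Zannier~\cite{dz} (see~\cite[\S 6]{cw}), whose use of Loxton's theorem we follow.

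\begin{theorem}\label{th:abelian}
For an abelian extension $L/\QQ$, properties \textup{(K)} and \textup{(SP)} are equivalent. They hold if and only if, for every $n$, only finitely many roots of unity have degree $n$ over $L$.
\end{theorem}

When $\Psi$ is the identity and the components of $\Phi$ have equal degrees, there is a canonical height, and one may appeal to Yuan's equidistribution theorem~\cite{yuan}. The sets in~\eqref{eq:K}, however, need not be equidistributed. For example, take
\[\Phi(x,z)=\bigl(x^3,\,(z-1)(z-2)(z-4)+1\bigr),\qquad \Psi(x,z)=(xz,1).\]
Let $X$ consist of the points $(2^{a/\ell},2^j)$, where $\ell\geq5$ is prime, $0<a<\ell$, and $j\in\{0,1,2\}$ is determined by $3\mid a+j\ell$. Then $\Psi$ is injective on $X$ and $\Psi(X)=\Phi(X)$. Yet the conjugates of the first coordinates lie on circles whose radii are dense in $[1,2]$.

We therefore work with varieties of paths, as Ingram~\cite{ingram} does in attaching canonical heights to correspondences. On a variety of paths of length $m$, a function of the last vertex has exponentially small degree relative to the first vertex. We take for this function a homogeneous form of $x^q-x$, which is $p$-adically small on a local field with residue field $\FF_q$; the finiteness of the residue field is also what drives~\cite{bz}. An auxiliary polynomial then shows that the first vertex generically has height exponentially large in $m$. This last step is an elementary form of the variational argument of Szpiro, Ullmo and Zhang~\cite{suz} and Yuan~\cite{yuan}. The prime must be chosen before $m$, so the main issue is uniformity: neither the set of bad primes nor the constants may depend on the variety of paths.

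Finitely many primes would not suffice in Theorem~\ref{th:main}. If $p\mid N$, then by Hensel's lemma every element of $\ZZ_p$ has two distinct preimages in $\ZZ_p$ under $f(x)=(x^2-x)/N$. So the iterated preimages of $0$ form an infinite set $X$ with $f(X)=X$, and every prime divisor of $N$ splits completely in $\QQ(X)$.

Section~\ref{sec:aux} constructs the auxiliary polynomial, and involves no dynamics. Section~\ref{sec:paths} applies it to paths. The results stated above are deduced in Section~\ref{sec:finite}.

\section{The auxiliary polynomial}\label{sec:aux}

For a place $v$ of a number field $F$, we let $|\cdot|_v$ extend the usual absolute value on $\QQ$, and call $n_v=[F_v:\QQ_v]/[F:\QQ]$ the \emph{mass} of $v$. The places above a given place of $\QQ$ have total mass $1$, and the mass of a set of places is unchanged on enlarging $F$. For a tuple $t$ we write $\|t\|=\max_i|t_i|$, so that $h(t)=\sum_v n_v\log\|t\|_v$.

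In the following lemma, the bound on $B$ involves neither the degree nor the coefficients of $G$.

\begin{lemma}\label{lem:aux}
Let $r,w,\Delta\geq1$ be integers, and grade $\ZZ_{(p)}[T_0,\dots,T_r,U]$ by $\deg T_i=1$ and $\deg U=w$. Let $G$ be a homogeneous element, monic of degree $\Delta$ in $U$, with $G(T,0)\not\equiv0\pmod p$. Let $\lambda>0$, $0<\delta\leq1$, and
\[B<\frac{\delta^2\lambda\log p}{2rw}.\]
Then there is a nonzero homogeneous $g\in\ZZ[T,U]$, of degree less than $\Delta$ in $U$, which vanishes at every $(t,u)\in\Qbar^{r+1}\times\Qbar$ such that
\begin{enumerate}
\item $t\neq0$, $h(t)\leq B$ and $G(t,u)=0$; and
\item $|u|_v\leq p^{-\lambda}\|t\|_v$ on a set of places above $p$ of mass at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be a large integer. Implied constants below are independent of $k$ and of $(t,u)$. Let $A=\ZZ_{(p)}[T,U]/(G)$. Its graded piece $A_k$ is free on the monomials of degree $k$ in which $U$ has exponent less than $\Delta$, and so it has rank
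\[N_k=\frac{\Delta}{r!}k^r+O(k^{r-1}).\]
Since $U$ does not divide $G$ modulo $p$, multiplication by $U$ is injective on $A/pA$. Hence, with $J=\lfloor \delta k/(rw)\rfloor$, the modules
\[A_k\supseteq UA_{k-w}\supseteq\dots\supseteq U^JA_{k-Jw}\]
are direct summands of $A_k$, of ranks $N_{k-jw}$. Set
\[\Lambda=\sum_{j=0}^J p^{\lceil\lambda(J-j)\rceil}U^jA_{k-jw}.\]
Computing in a basis adapted to this flag, we have $[A_k:\Lambda]=p^I$, where
\[I=\sum_{j=0}^{J-1}\lceil\lambda(J-j)\rceil\bigl(N_{k-jw}-N_{k-(j+1)w}\bigr)\leq N_k+\lambda\sum_{j=1}^J\bigl(N_k-N_{k-jw}\bigr).\]
As $k^r-(k-jw)^r\leq rjwk^{r-1}$, it follows that
\begin{equation}\label{eq:index}
\frac{I}{N_k}\leq\frac{\lambda rwJ^2}{2k}+O(1)\leq\frac{\delta^2\lambda k}{2rw}+O(1).
\end{equation}
By the pigeonhole principle, $\Lambda$ contains a nonzero integer combination $g$ of the basis monomials, with coefficients of absolute value at most $p^{I/N_k}$.

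Now let $(t,u)$ satisfy (1) and (2). Since $G$ is homogeneous and monic, we have $|u|_v\leq C_v\|t\|_v^w$. Here $C_v\geq1$ depends only on $G$ and the place of $\QQ$ below $v$, and $C_v=1$ above $p$ and above all but finitely many other primes. Thus
\[|g(t,u)|_v\leq
\begin{cases}
N_k\,p^{I/N_k}C_v^{\Delta}\|t\|_v^k&\text{if $v$ is archimedean,}\\
C_v^\Delta\|t\|_v^k&\text{otherwise.}
\end{cases}\]
Condition (2) is to be read in the grading of $A$: it concerns the representative $(t,u)$ scaled so that $\|t\|_v=1$, and for an arbitrary representative it says
\begin{equation}\label{eq:small}
|u|_v\leq p^{-\lambda}\|t\|_v^w.
\end{equation}
At a place satisfying~\eqref{eq:small}, every element of $p^{\lceil\lambda(J-j)\rceil}U^jA_{k-jw}$ has absolute value at most $p^{-\lambda J}\|t\|_v^k$ at $(t,u)$, and hence so does $g$. If $g(t,u)\neq0$, then the product formula and~\eqref{eq:index} give
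\[0\leq kh(t)+\left(\frac{I}{N_k}-\delta\lambda J\right)\log p+O(\log k)\leq k\left(B-\frac{\delta^2\lambda\log p}{2rw}\right)+O(\log k).\]
This is false for large $k$.
\end{proof}

From now on we use condition (2) only in its homogeneous form~\eqref{eq:small}.

\section{Paths at a prime of good reduction}\label{sec:paths}

Fix a contracting correspondence $W$. Replacing it by the union of its finitely many Galois conjugates, we assume that it is defined over $\QQ$. Closed sets and irreducible components will be taken over $\QQ$. We may suppose that $\rho$ in~\eqref{eq:contract} is rational, and we fix a rational $\kappa$ with $\rho<\kappa<1$. An infinite constructible set contains points of arbitrarily large height, so the first projection $W\to\PP^n$ has finite fibres.

Fix also a closed set $Z\subseteq\PP^n$ of dimension $r\geq1$, and linear forms $t=(t_0,\dots,t_r)$ with integer coefficients and no common zero on $Z$. These define a finite morphism $Z\to\PP^r$.

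Given an integer $N\geq1$, call a non-archimedean absolute value on a field of characteristic zero \emph{good} if it is bounded by $1$ on $\ZZ[1/N]$. This includes those which are trivial on $\QQ$. By the Nullstellensatz we may choose $N$ so that
\begin{equation}\label{eq:tnorm}
\|t(z)\|=\|z\|
\end{equation}
for every point $z$ of $Z$ over a field with a good absolute value. We will replace $N$ by a multiple finitely many times, in a way that depends only on $W$, $Z$, $t$ and $\kappa$.

The closure of $W\cap(Z\times Z)$ has dimension at most $r$. Let $\mathcal V$ be the finite set of its irreducible components both of whose projections have $r$-dimensional image. For $V\in\mathcal V$ we write $(x,y)$ for the generic point, with coordinates in $\QQ(V)$ scaled so that $t_0(x)=t_0(y)=1$. Then $t_1(x),\dots,t_r(x)$ is a transcendence basis of $\QQ(V)$, and so is $t_1(y),\dots,t_r(y)$.

We first turn the global inequality~\eqref{eq:contract} into a local one. We use the theorem of Boucksom, Demailly, P\u aun and Peternell~\cite[Theorem 0.2]{bdpp}: a line bundle on a complex projective manifold is pseudo-effective if it has non-negative degree on all irreducible curves which move in a covering family.

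\begin{lemma}\label{lem:local}
There are positive integers $a$ and $b=\kappa a$, and elements $s_V\in\QQ(V)^*$ for $V\in\mathcal V$, such that, after enlarging $N$, each $s_Vy_i^a$ satisfies an equation
\begin{equation}\label{eq:monic}
Y^\ell+f_1(x)Y^{\ell-1}+\dots+f_\ell(x)=0,
\end{equation}
where $f_j$ is a form of degree $jb$ over $\ZZ[1/N]$. Consequently
\begin{equation}\label{eq:step}
|s_V|\cdot\|y\|^a\leq\|x\|^b
\end{equation}
for every good absolute value on $\QQ(V)$. The same holds for every good absolute value on $\Qbar$, at each point of a dense open subset of $V$.
\end{lemma}

\begin{proof}
Let $\widetilde V\to V$ be a projective resolution of singularities. We regard $\widetilde V$ as a geometrically irreducible variety over its field of constants. Let $H_1$ and $H_2$ be the pull-backs of $\mathcal O(1)$ by the two projections.

The constructible set $W$ contains a dense open subset of $V$. On a curve in $\widetilde V_{\Qbar}$ which meets the preimage of this subset, \eqref{eq:contract} says that the height attached to $\rho H_1-H_2$ is bounded below away from finitely many points. So $\rho H_1-H_2$ has non-negative degree on such a curve. Every covering family of curves has the numerical class of such a curve, and hence $\rho H_1-H_2$ is pseudo-effective. The first projection is generically finite, so $H_1$ is big, and therefore so is $\kappa H_1-H_2$. It follows that $bH_1-aH_2$ has a nonzero section for some $a$ and $b=\kappa a$. Taking powers, we may use the same $a$ for all $V\in\mathcal V$.

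Trivializing $H_1$ and $H_2$ at the generic point by $t_0$, we obtain from this section an element $s_V\in\QQ(V)^*$ such that each $s_Vy_i^a$ is a global section of $bH_1$. The ring $\bigoplus_{k\geq0}H^0(\widetilde V,kH_1)$ is a finite graded module over the homogeneous coordinate ring of $\PP^n_\QQ$, since the direct image of $\mathcal O_{\widetilde V}$ is coherent. This gives~\eqref{eq:monic} with rational coefficients, and we enlarge $N$ to accommodate their denominators. The ultrametric inequality then gives~\eqref{eq:step}, both generically and wherever the functions involved are regular.
\end{proof}

Recall that the $p$-adic \emph{Gauss norm} on a rational function field $\QQ(\tau_1,\dots,\tau_r)$ is the unique extension of $|\cdot|_p$ for which the $\tau_i$ are units with algebraically independent residues. The next lemma says that the Gauss norm propagates along an edge. This is what allows one set of bad primes to serve for paths of every length.

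\begin{lemma}\label{lem:gauss}
After enlarging $N$, the following holds for every $p\nmid N$ and $V\in\mathcal V$. If an absolute value on $\QQ(V)$ extends the $p$-adic Gauss norm in $t_1(x),\dots,t_r(x)$, then it extends the $p$-adic Gauss norm in $t_1(y),\dots,t_r(y)$, and $|s_V|=1$.
\end{lemma}

\begin{proof}
Write $\tau_i=t_i(x)$ and $\tau_i'=t_i(y)$. Let $f\in\QQ(V)^*$. For all but finitely many $p$, the minimal polynomials of $f$ and $1/f$ over $\QQ(\tau)$ have coefficients of Gauss norm at most $1$. For these $p$, the element $f$ is a unit for every extension of the Gauss norm to $\QQ(V)$.

Each $\tau_i$ is a root of a nonzero polynomial with coefficients in $\ZZ[\tau']$. We apply the preceding observation to the leading coefficients of these polynomials, to the $\tau'_i$, and to $s_V$, and we make $N$ divisible by the primes excluded. For $p\nmid N$ we then have $|s_V|=|\tau_i'|=1$, and the residues of the $\tau_i$ are algebraic over the field generated by the residues of the $\tau_i'$. So these $r$ residues are algebraically independent over $\FF_p$.
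\end{proof}

The integer $N$ is now fixed.

\begin{theorem}\label{th:paths}
Let $p\nmid N$ be prime, and let $\phi\in\ZZ[T_0,\dots,T_r]$ be a form of degree $e\geq1$ which is nonzero modulo $p$. Let $\eta>0$, $0<\delta\leq1$ and $B\geq0$. Let $\mathcal P_m$ be the set of paths $x_0,\dots,x_m$ in $Z(\Qbar)$ such that $h(x_0)\leq B$ and
\begin{equation}\label{eq:end}
|\phi(t(x_m))|_v\leq p^{-\eta}\|t(x_m)\|_v^e
\end{equation}
on a set of places above $p$ of mass at least $\delta$. For all large $m$, the endpoints of the paths in $\mathcal P_m$ lie in a closed set of dimension less than $r$.
\end{theorem}

\begin{proof}
There is a constant $C$, depending only on $t$, with $h(t(z))\leq h(z)+C$ on $Z(\Qbar)$. Take $m\geq1$ so large that
\begin{equation}\label{eq:m}
B+C<\frac{\delta^2\eta\log p}{2re\kappa^m}.
\end{equation}
Suppose that the conclusion fails. Then the closure of $\mathcal P_m$ in $Z^{m+1}$ has an irreducible component $Y$ whose last projection has $r$-dimensional image. The set $\mathcal P_m\cap Y$ is dense in $Y$.

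Let $(x_0,\dots,x_m)$ now denote the generic point of $Y$, and let $V_i$ be the closure of $(x_i,x_{i+1})$ in $Z\times Z$. Then $W\cap V_i$ is dense in $V_i$, so $x_{i+1}$ is algebraic over $\QQ(x_i)$. The transcendence degree of $\QQ(x_i)$ is therefore non-increasing in $i$. It is at most $r$, and equals $r$ for $i=m$, so it equals $r$ throughout. Hence each $V_i$ lies in $\mathcal V$. We scale the coordinates so that $t_0(x_i)=1$, and write $s_i=s_{V_i}(x_i,x_{i+1})\in\QQ(Y)^*$. Setting $\tau_j=t_j(x_0)$, we see also that $\QQ(Y)$ is a finite extension of $\QQ(\tau)=\QQ(\tau_1,\dots,\tau_r)$.

Define
\[s=\prod_{i=0}^{m-1}s_i^{\,a^ib^{m-1-i}},\qquad u=s^e\,\phi(t(x_m))^{a^m},\qquad w=eb^m.\]
Raise~\eqref{eq:step} for the $i$th edge to the power $a^ib^{m-1-i}$, and multiply over $i$. The product telescopes to
\begin{equation}\label{eq:telescope}
|s|\cdot\|x_m\|^{a^m}\leq\|x_0\|^{b^m}.
\end{equation}
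With~\eqref{eq:tnorm}, this shows that every good absolute value on $\QQ(Y)$ satisfies
\[|u|\leq\max\{1,|\tau_1|,\dots,|\tau_r|\}^w.\]

Let $U^\Delta+c_1U^{\Delta-1}+\dots+c_\Delta$ be the minimal polynomial of $u$ over $\QQ(\tau)$. The last inequality holds for all extensions to $\QQ(Y)$ of a good absolute value on $\QQ(\tau)$, and so it bounds all conjugates of $u$. Thus
\[|c_j|\leq\max\{1,|\tau_1|,\dots,|\tau_r|\}^{jw}.\]
The absolute values attached to irreducible polynomials show that $c_j\in\QQ[\tau]$. The one attached to the total degree shows that $\deg c_j\leq jw$, and the $p$-adic Gauss norm shows that $c_j\in\ZZ_{(p)}[\tau]$.

Next, consider any extension of that Gauss norm to $\QQ(Y)$. Applying Lemma~\ref{lem:gauss} to each edge in turn, we find that $|s_i|=1$ for all $i$, and that our absolute value extends the Gauss norm in $t_1(x_m),\dots,t_r(x_m)$. Since $\phi$ is nonzero modulo $p$, we have $|\phi(t(x_m))|=1$, and so $|u|=1$. This holds for every extension, whence $c_\Delta\not\equiv0\pmod p$. In other words,
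\[G(T,U)=U^\Delta+\sum_{j=1}^\Delta T_0^{jw}c_j(T_1/T_0,\dots,T_r/T_0)\,U^{\Delta-j}\]
satisfies the hypotheses of Lemma~\ref{lem:aux}.

Finally, specialize to a path in $\mathcal P_m\cap Y$ outside a suitable proper closed subset of $Y$. We have $G(t(x_0),u)=0$ and $h(t(x_0))\leq B+C$, and~\eqref{eq:telescope} holds at every place above $p$. At the places where~\eqref{eq:end} holds, we obtain
\[|u|_v\leq p^{-\eta a^m}\bigl(|s|_v\|x_m\|_v^{a^m}\bigr)^e\leq p^{-\eta a^m}\|t(x_0)\|_v^w.\]
This is~\eqref{eq:small} with $\lambda=\eta a^m$. Since $\lambda/w=\eta/(e\kappa^m)$, the inequality~\eqref{eq:m} lets us apply Lemma~\ref{lem:aux} with $B+C$ in place of $B$. The resulting function $g(t(x_0),u)$ vanishes on a dense subset of $Y$, so $g(1,\tau,u)=0$ in $\QQ(Y)$. But $g(1,\tau,U)$ is a nonzero polynomial of degree less than $\Delta$ in $U$, contrary to the definition of $\Delta$.
\end{proof}

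\section{The finiteness theorems}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{th:second}]
We may assume that $W$ is defined over $\QQ$ and that $B\geq c/(1-\rho)$. Then a path which starts at height at most $B$ stays at height at most $B$. Let $S_m$ be the set of endpoints of such paths of length $m$ in $\PP^n(L)$. Deleting the first vertex shows that $S_{m+1}\subseteq S_m$. So there is an $m_0$ such that the sets $S_m$ with $m\geq m_0$ all have the same Zariski closure $Z$ over $\QQ$. To prove (1) we must show that $Z$ is finite.

Suppose that $r=\dim Z\geq1$, and choose $t$ and $N$ as in Section~\ref{sec:paths}. Choose a prime $p\nmid N$ at which $L$ is thick, with associated field $E$ and constant $\delta$. Let $E$ have residue field $\FF_q$ and ramification index $1/\eta$, and set
\[\phi=T_0T_1^q-T_0^qT_1.\]
This form is nonzero modulo $p$ but vanishes on $\PP^r(\FF_q)$, so $|\phi(z)|_p\leq p^{-\eta}\|z\|_p^{q+1}$ for all $z\in E^{r+1}$. The mass of a place above $p$ is the proportion of embeddings into $\Qbar_p$ which induce it. Hence every point of $Z(L)$ satisfies~\eqref{eq:end} on a set of places of mass at least $\delta$.

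Each point of $S_{m_0+m}$ is the endpoint of a path of length $m$ whose vertices lie in $S_{m_0}\subseteq Z(L)$, and this path belongs to $\mathcal P_m$. For large $m$, Theorem~\ref{th:paths} places $S_{m_0+m}$ in a closed set of dimension less than $r$. This contradicts the definition of $Z$, and proves (1).

For (2), take $B=1+c/(1-\rho)$, and choose $m$ with $S_m$ finite. Given $x\in X$, we have $h(\sigma^j(x))\leq B$ for all large $j$, and hence $\sigma^j(x)\in S_m$ for all large $j$. The orbit of $x$ is therefore finite. Since $\sigma$ is injective, $x$ is periodic, and so $x\in S_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
Let $L=\QQ(x_0,x_1,\dots)$. The vertices have bounded height, and for each $m$ all but finitely many of them are endpoints of subpaths of length $m$. By Theorem~\ref{th:second}(1), $L$ is thick at only finitely many primes. The proportion of embeddings of a number field with image in $E$ cannot increase when the field is enlarged, so at every other prime it tends to zero.
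\end{proof}

To return to polynomial mappings, we need the following standard estimate. For $x\in\Qbar^n$, write $|x|_v^+=\max\{1,\|x\|_v\}$.

\begin{lemma}\label{lem:admissible}
Let $\Phi$ and $\Psi$ be as in~\eqref{eq:K}. There are $0<\rho<1$ and constants $C_v\geq1$ such that
\[\Psi(x)=\Phi(y)\quad\Longrightarrow\quad |y|_v^+\leq C_v\bigl(|x|_v^+\bigr)^\rho\]
for every place $v$ of $\Qbar$. Here $C_v$ depends only on the place of $\QQ$ below $v$, and $C_v=1$ above all but finitely many primes.
\end{lemma}

\begin{proof}
Let $d_i=\deg\Phi_i$, $d=\min d_i$ and $M=\prod d_i$. By admissibility, the polynomials $1,\Phi_1^{M/d_1},\dots,\Phi_n^{M/d_n}$ define an endomorphism of $\PP^n$ of degree $M$. The Nullstellensatz gives
\[\bigl(|y|_v^+\bigr)^M\ll_v\max_i\bigl\{1,|\Phi_i(y)|_v^{M/d_i}\bigr\}\leq\bigl(|\Phi(y)|_v^+\bigr)^{M/d},\]
with implied constants of the stated kind. The triangle inequality gives $|\Psi(x)|_v^+\ll_v(|x|_v^+)^{d-1}$, so we may take $\rho=(d-1)/d$.
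\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:admissible}, the set of affine points $(x,y)$ with $\Psi(x)=\Phi(y)$ is a contracting correspondence. Let $X$ satisfy the hypotheses of~\eqref{eq:K}, and for each $x\in X$ choose $\sigma(x)\in X$ with $\Phi(\sigma(x))=\Psi(x)$. Since $\Psi$ is injective on $X$, so is $\sigma$, and Theorem~\ref{th:second}(2) shows that $X$ is finite. This is (K), and (SP) follows on taking $\Psi$ to be the identity.
\end{proof}

\begin{remark}
If $L$ has bounded local degrees at $p$, then so does the compositum of all extensions of $L$ of degree at most $d$. So Theorem~\ref{th:main} remains true for sets $X$ of points of bounded degree over $L$. Theorem~\ref{th:second} also gives~\eqref{eq:K} for rational functions in one variable with $\deg\Psi<\deg\Phi$, which contains property (R).
\end{remark}

For the last proof we need two classical results. Loxton~\cite{loxton} showed that a cyclotomic integer, all of whose conjugates have absolute value at most $R$, is a sum of a number of roots of unity bounded in terms of $R$. Mann~\cite{mann} showed that in a vanishing sum of at most $k$ roots of unity with no vanishing proper subsum, the ratio of any two terms has order dividing $\prod_{p\leq k}p$.

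\begin{proof}[Proof of Theorem~\ref{th:abelian}]
Suppose first that infinitely many roots of unity have degree $n$ over $L$. Identify $L^n$ with the set of monic polynomials of degree $n$, and define $\Phi$ by
\[\Phi(P)(T^2)=(-1)^nP(T)P(-T).\]
The components of $\Phi$ are quadratic. A common zero of their leading forms is a polynomial $P$ of degree less than $n$ with $P(T)P(-T)=0$, so $\Phi$ is admissible. Since $\Phi$ squares the roots of $P$, the minimal polynomials of our roots of unity give infinitely many preperiodic points in $L^n$. The fibres of $\Phi$ are finite, so by K\H onig's lemma $L^n$ contains either infinitely many periodic points, or an infinite backward orbit leading into a cycle. In either case there is an infinite $X$ with $\Phi(X)=X$. Thus (SP) fails, and so does (K).

Suppose conversely that (K) fails. Let $X$ be an infinite counterexample, and define $\sigma$ as in the proof of Theorem~\ref{th:main}. Put $R_v=C_v^{1/(1-\rho)}$. By Lemma~\ref{lem:admissible}, every point $y$ in the $\sigma$-orbit of $x$ satisfies $|y|_v^+\leq\max\{R_v,|x|_v^+\}$, and every periodic point satisfies $|y|_v^+\leq R_v$. Either $\sigma$ has an infinite orbit, or every point of $X$ is periodic. In both cases we may choose a coordinate and clear a common denominator, to obtain infinitely many algebraic integers $\beta\in L$ with uniformly bounded conjugates.

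By Loxton's theorem, each nonzero $\beta$ is a sum $\zeta_1+\dots+\zeta_k$ of roots of unity with $k\leq k_0$, where $k_0$ is independent of $\beta$. We take $k$ minimal, so that no subsum vanishes. For $\gamma\in\Gal(\Qbar/L)$, split the relation
\[\sum_i\gamma(\zeta_i)+\sum_j(-\zeta_j)=0\]
into minimal vanishing subsums. Each of these contains terms of both kinds. By Mann's theorem, each $\gamma(\zeta_i)$ is the product of some $-\zeta_j$ and an $M$th root of unity, where $M=\prod_{p\leq2k_0}p$. So every $\zeta_i$ has degree at most $k_0M$ over $L$. There are infinitely many $\beta$, and hence infinitely many such roots of unity.
\end{proof}

\end{document}
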